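\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\Solv}{\mathsf{Solv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}

\begin{document}
\title{Irreducible monopoles and hyperbolic Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the Seiberg-Witten equations for the hyperbolic metric on the Dehn fillings of a one-cusped hyperbolic three-manifold. Comparing the spectral asymmetry of the Dirac operator with Reidemeister torsion, we find irreducible solutions on almost all fillings, including almost all of those which are $L$-spaces. For example, the slopes of the surgeries on a hyperbolic knot which yield minimal hyperbolic $L$-spaces have at most two accumulation points.
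\end{abstract}
\maketitle

A geometric structure on a rational homology sphere can rule out irreducible solutions of the Seiberg-Witten equations. This happens for spherical and flat manifolds \cite{KM}, and Lin \cite{Lin} proved it for $\Solv$ manifolds with small fibers. Lin and Lipnowski \cite{LL1,LL2} found hyperbolic examples, among them the Weeks and Seifert-Weber manifolds. We call a hyperbolic rational homology sphere \textit{minimal} if, for the hyperbolic metric and every spin$^c$ structure, there are arbitrarily small regular perturbations with no irreducible solutions. A minimal manifold is an $L$-space. It is pointed out in \cite{LL3} that one does not know whether minimal manifolds can have arbitrarily small injectivity radius.

The obvious place to look for them is among the Dehn fillings of a cusped manifold, as these often include a whole interval of $L$-spaces \cite{RR}. In this paper we show that, whatever the one-cusped manifold, almost all of its fillings fail to be minimal.

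Let $M$ be an oriented hyperbolic three-manifold of finite volume with one cusp, with cross section $\T$, and suppose $b_1(M)=1$. Let $\omega$ generate $H^1(M;\Z)$, let $\|\omega\|$ be its Thurston norm, and let $\Delta_M$ be the Alexander polynomial of the corresponding infinite cyclic cover. A \textit{direction} is a point of the projective line of $H_1(\T;\R)$. Slopes are the rational directions, and the longitude is the slope on which $\omega$ vanishes. We say that a spin$^c$ structure carries \textit{essential monopoles} if the moduli space of the unperturbed equations has a compact open subset which consists of irreducible solutions and has non-zero signed count. Such solutions survive every small perturbation. Finally, a direction $x$ is \textit{quiet} if there are distinct slopes $\alpha_n\to x$ such that, for the hyperbolic metric on the filling $M(\alpha_n)$, the proportion of spin$^c$ structures carrying essential monopoles tends to zero.

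\begin{thm}\label{main}
Suppose that $\deg\Delta_M\geq2$. Apart from the slopes $\alpha$ with $|\omega(\alpha)|\leq\|\omega\|$, there is at most one quiet direction. If there is one, then the only other direction that can be quiet is the longitude.
\end{thm}

Along every direction which is not quiet, the number of irreducible solutions therefore grows at least linearly in $|H_1(M(\alpha_n))|$. The hypothesis is automatic in the case of interest. Indeed, if $M$ has two $L$-space fillings then $\deg\Delta_M=\|\omega\|+1$, by \cite[Proposition 1.3 and Corollary 2.3]{RR} and the isomorphism between monopole and Heegaard Floer homology \cite{KLT}; and $\|\omega\|\geq1$ because $M$ is hyperbolic.

\begin{cor}\label{corol}
For every oriented one-cusped hyperbolic three-manifold, the slopes whose filling is minimal have density zero when ordered by length, and they have at most one irrational accumulation point. For a hyperbolic knot in $S^3$, they have at most two accumulation points.
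\end{cor}
\begin{proof}
We may assume that there are infinitely many such slopes. Then Theorem \ref{main} applies, and their accumulation points are quiet. These form a closed countable set, while the directions of primitive lattice vectors equidistribute. For a knot of genus $g$, after mirroring, the $L$-space slopes lie in $[2g-1,\infty]$ by \cite{OS}. The only slopes $p/q$ in this interval with $|p|\leq2g-1$ are its endpoints. So either there is a single accumulation point, or all of them are endpoints.
\end{proof}

For instance, every surgery of slope at least $9$ on the $(-2,3,7)$ pretzel knot is an $L$-space, and yet almost all of them have irreducible solutions for the hyperbolic metric. We do not decide whether infinitely many minimal manifolds exist, since quiet directions may occur. Let us also note that a $\Solv$ rational homology sphere is the union of two twisted $I$-bundles over the Klein bottle. These have Alexander polynomial $1+t$, so they lie just below the threshold in Theorem \ref{main}.

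\medskip
The results of \cite{Lin,LL1,LL2} rest on a lower bound for the first eigenvalue on coexact $1$-forms. Such a bound fails on long fillings \cite{DM}, but its failure does not produce solutions; neither does reduced Floer homology when it vanishes. We use instead the following result, which builds on \cite{CMW,MW}.

\begin{thm}[Nicolaescu \cite{Nic}]\label{nic}
Let $Y$ be a Riemannian rational homology sphere, and $\spin$ a spin$^c$ structure for which all solutions are non-degenerate. Let $\mathrm{sw}(\spin)$ be the signed count of irreducible solutions, and $\eta(\spin)$ the eta invariant of the Dirac operator of the flat connection. Then
\begin{equation*}
\mathrm{sw}(\spin)+\tfrac12\eta(\spin)+\tor(\spin)+c_Y=0,
\end{equation*}
where $\tor$ is Turaev's torsion function, up to an overall sign, and $c_Y$ is independent of $\spin$.
\end{thm}

The constant $c_Y$ combines the Casson-Walker invariant and the signature eta invariant. In the degenerate case the identity holds in the limit of small generic perturbations. Eta invariants are used in \cite{LL3} to compute the Fr\o yshov invariants of minimal manifolds; we use them to obstruct minimality.

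In Section \ref{fourier} we expand in Fourier series on the tori of the Margulis tube, and obtain estimates for the Dirac operator and for $\ast d$ which are uniform in the filling. In Section \ref{asym} we compare neighboring spin$^c$ structures. The eta invariant and the torsion change by opposite amounts, except at a bounded number of places whose position depends on the direction of the filling. At those places a Dirac eigenvalue has to cross zero, or else irreducible solutions appear. In Section \ref{trans} we show that solutions can be avoided for only one direction. As we cannot assume any genericity of the hyperbolic metric, this requires a degree argument on the cusped manifold. The picture behind it, in which the solutions on $M$ trace a curve among the flat connections on $\T$ and a filling corresponds to a family of lines, is that of \cite{CMW}; compare also the immersed curves of \cite{HRW}.

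\section{Dehn fillings and their Fourier analysis}\label{fourier}

Write the cusp as $[0,\infty)\times\T$ with metric $dy^2+e^{-2y}h$. Extend $y$ by zero to the rest of $M$, and set $w=e^y$. We represent $\omega$ by a closed form which is a constant form of $\T$ on the cusp, and we let $\lambda$ generate the kernel of $H_1(\T;\Z)\to H_1(M;\Z)$.

Fix distinct slopes $\alpha_n$ converging to a direction $x$ \textit{other than the longitude}, oriented so that $p=\omega(\alpha_n)>0$. Then $p$ is comparable to the length $|\alpha_n|$. We will often omit $n$ from the notation; it is always assumed to be large, and constants are independent of it. By Thurston's theorem \cite{Thu}, $Y_n=M(\alpha_n)$ is hyperbolic, and the core of the filling is a geodesic $\gamma$, whose length we call $\ell$. We can identify $Y_n\setminus\gamma$ with $\{y<R\}\subset M$, where $R\to\infty$, so that the metrics converge smoothly on compact sets and are given on the tube $0\leq y<R$ by
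\begin{equation*}
dy^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2,\qquad r=R-y.
\end{equation*}
Here $d\theta$ and $dz$ are constant forms on $\T$ with $d\theta(\alpha_n)=2\pi$ and $dz(\alpha_n)=0$. We have $|\alpha_n|\asymp e^R$, $\ell\asymp e^{-2R}$ and $|d\theta|_h\asymp e^{-R}$. The class $\zeta=dz/\ell$ is primitive and integral, and we choose its sign so that $\zeta(\lambda)=p$. Then $\zeta/p$ converges to the class $\nu\in H^1(\T;\R)$ determined by
\begin{equation*}
\nu(x)=0,\qquad\nu(\lambda)=1.
\end{equation*}

A constant form $\xi$ on $\T$ satisfies $|\xi|\geq cw|\xi|_h$ on the tube, and the reverse inequality holds if $r\geq1$ or if $\xi$ is a multiple of $dz$. The injectivity radius is at least $cw^{-2}$. As the tori have diameter $O(1/w)$, a ball of radius $1/w$ has volume at least $cw^{-4}$. For a section $s$ of a bundle with a metric connection, let $\|s\|$ be the $L^2$ norm, and let $H^1$ be the space with norm $\|s\|_1^2=\|\nabla s\|^2+\|ws\|^2$. On a ball $B$ of radius $1/w$ the local Sobolev inequality reads
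\begin{equation*}
\|s\|_{L^4(B)}\leq C\,\mathrm{vol}(B)^{-1/4}\left(w^{-1}\|\nabla s\|_{L^2(2B)}+\|s\|_{L^2(2B)}\right).
\end{equation*}
Summing over a cover with bounded overlap, we get
\begin{equation}\label{sobolev}
\|s\|_{L^4}\leq C\|s\|_1.
\end{equation}
All of this holds on $M$ too. We say that sections $s_n$ on $Y_n$ \textit{converge} to $s$ on $M$ in a given norm if they do so on compact sets, and the norm of $s_n$ on $\{y\geq L\}$ tends to zero as first $n\to\infty$ and then $L\to\infty$.

\medskip
Let $\X$ be the space of spin$^c$ connections on $M$ with flat determinant, up to gauge equivalence. It is a finite union of circles $\{\chi+t\omega\}_{t\in\R/\Z}$; here and below, $\chi+a$ is obtained by adding $2\pi ia$ to the connection $\chi$. In a $\T$-invariant orthonormal frame over the cusp, $\chi$ is the spin connection twisted by a flat line bundle, whose holonomy we denote by $\partial\chi\in H^1(\T;\R/\Z)$. We call $\chi$ \textit{singular} if $\partial\chi=0$; there are finitely many such points. The invariant frame makes a full turn around $\gamma$, so the spin$^c$ structures on $Y_n$, with their flat connections, form the set
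\begin{equation*}
\X_n=\{\chi\in\X\mid\partial\chi(\alpha_n)=\tfrac12\}.
\end{equation*}
It meets each circle in $p$ equally spaced points.

\begin{lemma}\label{mass}
Let $s$ be a spinor, with $\chi$ in a fixed compact set of non-singular points, or a $1$-form whose average under $\T$ vanishes. On each torus of the tube or of the cusp,
\begin{equation*}
\int w^2|s|^2\leq C\int\left(|\nabla s|^2+|s|^2\right).
\end{equation*}
\end{lemma}
\begin{proof}
In the invariant frame on the tube, the non-zero entries of the Levi-Civita connection form are $\pm\cosh r\,d\theta$ and $\pm\sinh r\,dz$. Up to terms of bounded norm, it is therefore $d\theta$ times the generator of the rotations about $\partial_z$. Diagonalize this generator, whose weights $k$ lie in $\{0,\pm\frac12,\pm1\}$, and expand the components of $s$ in Fourier series. Up to bounded terms, the derivative along the torus multiplies the mode $m\in H^1(\T;\Z)$ by $i(2\pi(m+\partial\chi)+k\,d\theta)$. For forms, $\partial\chi$ is absent and $m\neq0$. As $|d\theta|_h\to0$, this covector has $h$-length bounded below, so its length is at least $cw$. In the cusp the connection form is bounded, and the same argument applies.
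\end{proof}

Together with the Weitzenb\"ock formula, this shows that the Dirac operator satisfies
\begin{equation}\label{coercive}
\|\Psi\|_1\leq C\left(\|D_\chi\Psi\|+\|\Psi\|\right).
\end{equation}
The constants so far do not depend on $x$. The next lemma is a twisted version of results of B\"ar \cite{Bar} and Pf\"affle \cite{Pfa}.

\begin{lemma}\label{dirac}
Suppose $\chi_n\in\X_n$ converges to a non-singular $\chi$. Let $D_n$ be the Dirac operator of $\chi_n+b_n$, where $|b_n|/w$ and $|db_n|$ tend to zero uniformly.
\begin{enumerate}
\item For $\Lambda\geq1$, $D_n$ has at most $C\Lambda^6$ eigenvalues in $[-\Lambda,\Lambda]$.
\item If $\Psi_n$ is bounded in $L^2$ and $D_n\Psi_n$ converges in $L^2$, then a subsequence of $\Psi_n$ converges in $H^1$.
\item The operator $D_\chi$ has domain $H^1$ and discrete spectrum. The eigenvalues of $D_n$ converge to those of $D_\chi$, and the corresponding spectral subspaces converge in $H^1$.
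\end{enumerate}
\end{lemma}
\begin{proof}
The estimate (\ref{coercive}) holds for $D_n$. A unit spinor in the spectral subspace of $[-\Lambda,\Lambda]$ therefore has $\|\Psi\|_1\leq C\Lambda$, so half of its mass lies in $\{w\leq2C\Lambda\}$. This region is covered, with bounded overlap, by $O(\Lambda^6)$ embedded balls of radius $c\Lambda^{-2}$. For $c$ small, the Poincar\'e inequality prevents $\Psi$ from having mean zero on all of them. This proves (1).

Because of the weight, a sequence bounded in $H^1$ has a subsequence converging in $L^2$. To get (2), apply (\ref{coercive}) to the difference between $\Psi_n$ and a compactly supported approximation of the limit. The same compactness shows that $D_\chi$ has discrete spectrum. Orthonormal eigenspinors of $D_n$ with bounded eigenvalues subconverge to orthonormal eigenspinors of $D_\chi$. Conversely, cutting off the eigenspinors of $D_\chi$ gives approximate eigenspinors of $D_n$. This proves (3).
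\end{proof}

We now turn to the curvature equation. Write $D_{\chi+a}\Psi=D_\chi\Psi+a\cdot\Psi$, and define the real $1$-form $q(\Psi)$ by $\langle q(\Psi),a\rangle=\frac12\langle a\cdot\Psi,\Psi\rangle$. After rescaling the spinor, the Seiberg-Witten equations are
\begin{equation*}
\ast da+q(\Psi)=0,\qquad D_\chi\Psi+a\cdot\Psi=0.
\end{equation*}
For a $1$-form $j$ on $Y_n$, let $G_nj$ be the unique coclosed form $a$ such that $\ast da+j$ is exact. The operator $G_n$ is symmetric. It is not uniformly bounded on $L^2$, so we use the norms
\begin{equation*}
\|j\|_\J=\|j\|+\|wj\|_{L^1}+\|w^2j\|_{L^1(r\leq1)},\qquad
\|a\|_\A=\inf_{a=a_1+a_2}\left(\|a_1\|_{L^4}+\sup|a_2|/w\right).
\end{equation*}
On $M$ the last term of $\|j\|_\J$ is absent. By (\ref{sobolev}),
\begin{equation}\label{mult}
\|q(\Psi,\Phi)\|_\J\leq C\|\Psi\|_1\|\Phi\|_1,\qquad\|a\cdot\Psi\|\leq C\|a\|_\A\|\Psi\|_1,
\end{equation}
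where $q(\Psi,\Phi)$ is the polarization of $q$. We denote by $\bar a$ the average of $a$ under $\T$. If $a$ is coclosed, its flux through the tori vanishes. So $\bar a$ has no $dy$ component, and we can regard it as a path $\bar a(y)$ in $H^1(\T;\R)$.

\begin{lemma}\label{curl}
The operators $G_n:\J\to\A$ are uniformly bounded. For $j\in\J$ on $M$ there is a unique coclosed form $a=G_xj$ such that $\ast da+j$ is exact and in $L^2$, $a-\bar a$ is in $L^2$ on the cusp, and $\bar a(y)$ converges to a multiple $e(j)\nu$ of $\nu$. The operator $G_x:\J\to\A$ is bounded and symmetric.

If $j_n\to j$ in $\J$, then $G_nj_n\to G_xj$ in $L^4$ on compact sets, and
\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_{n\to\infty}\|G_nj_n\|_{\A(y\geq L)}\leq C|e(j)\nu|_h,
\end{equation}
with $C$ independent of $x$.
\end{lemma}
\begin{proof}
We begin with uniqueness. On a complete manifold of finite volume, harmonic functions of finite energy are constant. If $j=0$, it follows that $da=0$. Then $\bar a$ is constant and vanishes on $\lambda$, so it is zero. As $H^1(M;\R)$ injects into $H^1(\T;\R)$, the form $a$ is exact. It is also coclosed and in $L^2$, hence zero.

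Now let $a=G_nj$, so that $\|da\|\leq\|j\|$. Fix a large $y_0$, and let $m$ be the $L^2$ norm of $a$ on $\{y\leq y_0+1\}$. Apply the Bochner formula $\|\nabla b\|^2=\|db\|^2+\|d^*b\|^2+2\|b\|^2$ to the form $b$ obtained by cutting off $a-\bar a$ in $[y_0-1,y_0]$. Lemma \ref{mass} lets us absorb the last term, so $\|b\|_1\leq C(\|j\|+m)$.

To estimate the zero mode, let $\xi$ be a constant form on $\T$. It is orthogonal to exact forms on every torus, so Stokes' theorem gives
\begin{equation}\label{stokes}
\left|\int_\T(\bar a(y_2)-\bar a(y_1))\wedge\xi\right|\leq\int_{y_1\leq y\leq y_2}|j||\xi|.
\end{equation}
In particular,
\begin{equation}\label{variation}
|\bar a(y_2)-\bar a(y_1)|_h\leq C\|wj\|_{L^1(y_1\leq y\leq y_2)}\qquad\text{for }y_1\leq y_2\leq R-1.
\end{equation}
On $\{r\leq1\}$ write $\bar a=A(r)d\theta+B(r)dz$, where $A(0)=0$. There $\int_\T d\theta\wedge dz\asymp w^{-2}$, and the torus at radius $r$ has area comparable to $w^{-2}r$. We use (\ref{stokes}) with $\xi=dz$ and $\xi=d\theta$, estimating $j$ by its $L^2$ norm at radii less than $1/w$ and by $\|w^2j\|_{L^1}$ at larger radii. This gives
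\begin{equation*}
|A(r)|\leq C\min(1,wr)\|j\|_\J,\qquad|B(r)-B(1)|\leq Cw\left(1+\sqrt{\log^+(1/wr)}\right)\|j\|_\J.
\end{equation*}
The function $w\sqrt{\log^+(1/wr)}$ has bounded $L^4$ norm. Adding the interior elliptic estimate, we conclude that $C(\|j\|_\J+m)$ bounds $\|a\|_\A$, and similarly the $H^1$ norm of $a$ on any fixed compact set. Moreover,
\begin{equation}\label{meridian}
|\bar a(R-1)(\alpha_n)|=2\pi|A(1)|\leq C\|j\|_\J.
\end{equation}

Suppose that $j_n\to j$ and that the numbers $m$ stay bounded. A subsequence of $G_nj_n$ converges in $L^4$ on compact sets, and the limit has the properties required of $G_xj$. Indeed, its zero mode converges by (\ref{variation}), and the limiting value vanishes on $x$ by (\ref{variation}) and (\ref{meridian}), as $|\alpha_n|\to\infty$. If the ratio $m/\|j\|_\J$ were unbounded, rescaling would give a non-zero such limit with $j=0$. Hence $G_n$ is uniformly bounded. The existence, boundedness and symmetry of $G_x$ follow, as does the convergence.

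By the uniform bound, it suffices to prove (\ref{tail}) when $j_n=j$ has compact support. Beyond the support, $\bar a$ is a constant multiple of $dz$, and it converges to $e(j)\nu$. The form $a-\bar a$ is harmonic there. The Bochner formula with a cutoff then bounds its $H^1$ norm on $\{y\geq L\}$ by a multiple of its $L^2$ norm on $\{y\geq L-1\}$, which is $O(e^{-L})$.
\end{proof}

\section{Spectral asymmetry and torsion}\label{asym}

Let $D$ be a Dirac operator on a closed three-manifold, and choose $\delta>0$ so that $-\delta$ is not an eigenvalue. Set
\begin{equation*}
\bar\eta_\delta=\tfrac12\left(\eta(D)+\dim\ker D\right)+\#\{\text{eigenvalues in }(-\delta,0)\}.
\end{equation*}
This varies continuously as long as no eigenvalue crosses $-\delta$. By Theorem \ref{nic}, for $\chi\in\X_n$ the number
\begin{equation}\label{count}
N(\chi)=\bar\eta_\delta(\chi)+\tor(\chi)+c_{Y_n}
\end{equation}
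is an integer. After a small generic perturbation, it is the number of eigenvalues in $(-\delta,0)$ minus the signed count of irreducible solutions.

We study how $N$ changes between consecutive points of $\X_n$. A \textit{midpoint} is a point $\chi\in\X$ with $\partial\chi(\alpha_n)=0$, and its neighbors are $\chi^\pm=\chi\pm\omega/2p\in\X_n$. We can write
\begin{equation*}
\partial\chi=u\zeta,\qquad u=u(\chi)\in[0,1).
\end{equation*}
The class $2\partial\chi$ is the holonomy of the determinant line, so it vanishes on $\lambda$. Hence $2pu$ is an integer. We call its representative modulo $2p$ in $(-p,p]$ the \textit{height} of $\chi$.

\begin{prop}\label{eta}
For a suitable choice of the sign of $\lambda$, the following holds. If the midpoints $\chi_n$ converge to a non-singular $\chi$, and $-\delta$ is not an eigenvalue of $D_\chi$, then
\begin{equation*}
\bar\eta_\delta(\chi_n^+)-\bar\eta_\delta(\chi_n^-)=\tfrac12-u(\chi_n)+o(1).
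\end{equation*}
\end{prop}
\begin{proof}
We use excision, in the spirit of \cite{Bun}, to reduce to a computation on $S^2\times S^1$. Fix a large $L$ and a cutoff function $\beta(y)$, equal to $0$ for $y\leq L+2$ and to $1$ for $y\geq L+3$. The form
\begin{equation*}
b=\frac{\beta\,d\theta}{4\pi}-\frac{\omega}{2p}
\end{equation*}
is a constant multiple of $dz$ for $y\geq L+3$, so it is smooth on $Y_n$. Both $|b|/w$ and $|db|$ tend to zero uniformly, and $db$ is supported in a fixed compact set. Consider the connections
\begin{equation*}
B^\pm=\chi_n^\pm\pm b=\chi_n\pm\beta\,d\theta/4\pi,
\end{equation*}
which agree on $\{y\leq L+2\}$. By Lemma \ref{dirac}, no eigenvalue crosses $-\delta$ along the segment from $\chi_n^\pm$ to $B^\pm$. By \cite{APS}, the change of $\bar\eta_\delta$ along it is a fixed multiple of $\int b\wedge db=o(1)$. So it suffices to compare $B^+$ and $B^-$.

We split the eta invariant into a local and a spectral part. Let $\phi$ be an even smooth function supported in $[-1,1]$ and equal to $1$ near zero, and set
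\begin{equation*}
f(\mu)=\frac2\pi\int_0^\infty(1-\phi(s))\frac{\sin s\mu}{s}\,ds,\qquad
g_t(\mu)=\frac2\pi\int_0^\infty\phi(s)(1-e^{-s^2/4t})\frac{\sin s\mu}{s}\,ds,
\end{equation*}
with the convention $f(0)=1$. The function $f$ decays rapidly, and is continuous except for a jump of size $2$ at zero. For $\mu\neq0$, the sum $f+g_t$ differs from $\mathrm{sgn}(\mu)\,\mathrm{erfc}(\sqrt t|\mu|)$ by a function which tends to zero in the Schwartz space as $t\to0$. The convergence of the heat kernel formula for the eta invariant \cite{BF} therefore gives
\begin{equation}\label{split}
\eta(D)+\dim\ker D=\lim_{t\to0}\mathrm{Tr}\,g_t(D)+\sum_\mu f(\mu),
\end{equation}
where the sum runs over the eigenvalues. To obtain $2\bar\eta_\delta$ we replace $f$ by $f+2\cdot\mathbf 1_{(-\delta,0)}$, which is continuous away from $-\delta$. By Lemma \ref{dirac}, the resulting sums for $B^+$ and $B^-$ have the same limit. On the other hand, by finite propagation speed, $\mathrm{Tr}\,g_t(D)$ is the integral of a density whose value at a point depends only on the metric and the connection within distance $1$. The difference of these traces for $B^+$ and $B^-$ can thus be computed on any closed manifold containing $\{y\geq L\}$.

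Setting $\cos\vartheta=1/\cosh r$, the metric of the tube becomes $(\cos\vartheta)^{-2}g_0$, where
\begin{equation*}
g_0=d\vartheta^2+\sin^2\vartheta\,d\theta^2+dz^2.
\end{equation*}
This is the product metric on the quotient $Z_n$ of $S^2\times\R$ by the screw motion of $\gamma$. Let $\epsilon=1/\cosh(R-L)$, and fix a smooth positive function $\varrho$ with $\varrho(s)=|s|$ for $|s|\geq1$. We give $Z_n$ the metric $(\epsilon\varrho(\epsilon^{-1}\cos\vartheta))^{-2}g_0$. It consists of two copies of $\{y\geq L\}$ joined by a neck, on which we set $w=e^L$, and its curvature is bounded independently of $n$ and $L$. In the invariant frame, consider the connections
\begin{equation*}
A^\pm=u\zeta+k^\pm(\vartheta)\,d\theta/4\pi,
\end{equation*}
where $k^\pm$ equals $\pm\beta$ on the first copy, $0$ on the neck, and $-\beta$ on the second copy. They agree with $B^\pm$ on the first copy, and with each other elsewhere. The proofs of Lemma \ref{mass} and Lemma \ref{dirac}(1) apply to them, with constants independent of $L$. As $w\geq e^L$ on $Z_n$, all eigenvalues have absolute value at least $ce^L$. Hence the sums in (\ref{split}) for $A^\pm$ tend to zero as $L\to\infty$, uniformly for large $n$. It remains to compute $\eta(A^+)-\eta(A^-)$.

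The kernel dimension and the eta invariant are conformal invariants \cite{APS}, so we may use $g_0$. The Dirac operator is then the sum of the Dirac operator of $S^2$, twisted by a line bundle, and of $-i\partial_z+2\pi u/\ell$ times the chirality. The two terms anticommute, so only the kernel on $S^2$ contributes to the asymmetry. For $A^-$ the line bundle has degree zero, and there is no kernel. For $A^+$ it has degree $\pm1$, and the kernel is a line. A harmonic spinor in the mode $e^{im\theta}$ is regular at both poles only if $m+k^+/2$ changes sign between them, so this line lies in the mode $m=0$. The eigenvalues it contributes are $\pm2\pi(l+u)/\ell$ for $l\in\Z$, with one overall sign. Therefore $\eta(A^-)=0$ and $\eta(A^+)=\pm(1-2u)$. The sign depends only on orientations, and is reversed when $\lambda$ is.
\end{proof}

The torsion changes by the opposite amount, except at a few midpoints. For a midpoint $\chi$ of non-zero height, set
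\begin{equation*}
J(\chi)=\tor(\chi^+)-\tor(\chi^-)+\tfrac12-u(\chi).
\end{equation*}
In the setting of Proposition \ref{eta} we have
\begin{equation}\label{jump}
N(\chi_n^+)-N(\chi_n^-)=J(\chi_n)+o(1).
\end{equation}

\begin{lemma}\label{torsion}
The function $J$ is uniformly within $o(1)$ of an integer valued function $J_0$, which vanishes at all heights of absolute value greater than $\|\omega\|$. If $\deg\Delta_M\geq2$, then $J_0$ is not identically zero.
\end{lemma}
\begin{proof}
The torsion of $M$ can be normalized as a formal sum $\tau(M)=\sum a_gg$ over $g\in H_1(M;\Z)$, with integer coefficients such that
\begin{equation}\label{coeff}
a_g=0\text{ if }\omega(g)<0,\qquad a_g=1\text{ if }\omega(g)>\|\omega\|,\qquad(1-t)\sum a_gt^{\omega(g)}=\Delta_M(t);
\end{equation}
see \cite[Section 2.1]{RR}. Turaev's gluing formula \cite[Chapter VII]{Tur} says that $(1-[\gamma])\tau(Y_n)$ and $\tau(M)$ have the same value at every non-trivial character of $H_1(Y_n;\Z)$, after multiplication by a single element of $\pm H_1(Y_n;\Z)$.

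Represent the elements of $H_1(Y_n;\Z)$ by the classes $g$ with $-p/2<\omega(g)\leq p/2$. The function $a_g-\frac12-\omega(g)/p$ on this group has mean $O(1/p)$. Summing a geometric series, we see that its Fourier transform at a non-trivial character is the value of $\tau(M)$. Through the linking form, the group acts freely and transitively on $\X_n$ and on the set of midpoints. The linking number of $\gamma$ and $g$ is $\pm\omega(g)/p$. Hence $\chi^+$ and $\chi^-$ differ by $\pm[\gamma]$; and $g$ changes $u$, which is the holonomy along a parallel of $\gamma$, by $\pm\omega(g)/p$. We can therefore label the midpoints by the classes $g$ in such a way that
\begin{equation*}
\tor(\chi^+)-\tor(\chi^-)=s_1\left(a_g-\frac12-\frac{\omega(g)}p\right)+O(1/p),\qquad u\equiv s_2\,\frac{\omega(g)-i_*}{p}\pmod 1,
\end{equation*}
for signs $s_1,s_2$ and a number $i_*\in\frac12\Z$, which may all depend on $n$. In particular,
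\begin{equation*}
J\equiv-(s_1+s_2)\frac{\omega(g)}p+s_2\frac{i_*}p+O(1/p)\pmod1.
\end{equation*}
By (\ref{jump}), $J$ is within $o(1)$ of an integer outside any neighborhood of the singular points. A small neighborhood contains a small proportion of the midpoints, while $\omega(g)/p$ is equidistributed. Thus $s_2=-s_1$, and we can take $i_*=o(p)$. Substituting, we find that $J=J_0+o(1)$, where
\begin{equation*}
J_0=\begin{cases}s_1a_g&\text{if }\omega(g)<i_*,\\ s_1(a_g-1)&\text{if }\omega(g)>i_*.\end{cases}
\end{equation*}

Conjugation of spin$^c$ structures preserves $\tor$, exchanges the two neighbors and reverses heights. So it reverses the sign of $J_0$. If $J_0$ is non-zero somewhere at height $\pm2d$, with $d>0$, it is therefore non-zero both at a class with $\omega(g)=i_*-d$ and at one with $\omega(g)=i_*+d$. By (\ref{coeff}), $i_*-d\geq0$ and $i_*+d\leq\|\omega\|$, so $2d\leq\|\omega\|$. Finally, if $J_0$ vanishes identically then $a_g=0$ for $\omega(g)<i_*$ and $a_g=1$ for $\omega(g)>i_*$, which gives $\deg\Delta_M\leq1$.
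\end{proof}

\begin{prop}\label{step}
Suppose that $\deg\Delta_M\geq2$, and that $x$ is not a slope with $|\omega(x)|\leq\|\omega\|$. After passing to a subsequence, there are midpoints $\chi_n^*$ converging to a non-singular point $\chi_0$ with the following property. If $-\delta$ is not an eigenvalue of $D_{\chi_0}$, $\varepsilon$ is small and $n$ is large, then on the arc $\{\chi_0+t\omega\}_{|t|\leq\varepsilon}$ the function $N$ is constant on each side of $\chi_n^*$, and its two values are different.
\end{prop}
\begin{proof}
If $k\nu/2$ were integral for an integer $k$ with $0<|k|\leq2\|\omega\|$, then $x$ would be a slope, and evaluating on $\lambda$ would show that $\omega(x)$ divides $k/2$. So the points $k\nu/2$ with $|k|\leq\|\omega\|$ are distinct in $H^1(\T;\R/\Z)$.

Choose $\chi_n^*$ with $J_0(\chi_n^*)\neq0$. On a subsequence these have the same height $k\neq0$ and converge to a point $\chi_0$, with $\partial\chi_0=k\nu/2\neq0$. The other midpoints with $J_0\neq0$ stay away from $\chi_0$. For different heights this follows from the previous paragraph, and for height $k$ it follows because $\partial$ is injective near $\chi_0$. Take $\varepsilon$ so small that the arc eventually avoids these midpoints, and contains neither singular points nor points with eigenvalue $-\delta$. The error in (\ref{jump}) is then uniform over the arc, so $N(\chi^+)-N(\chi^-)=J_0(\chi)$ on it for large $n$.
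\end{proof}

\section{Counting without transversality}\label{trans}

Eliminating the connection, we write the equations on $Y_n$ as
\begin{equation*}
F_n(\Psi)=D_{\chi_n}\Psi+G_nq(\Psi)\cdot\Psi=0.
\end{equation*}
Indeed, the Dirac equation implies that $q(\Psi)$ is coclosed, so the circle orbits of zeros of $F_n$ are exactly the gauge equivalence classes of solutions. The map $F_n:H^1\to L^2$ is the gradient of a circle invariant functional.

We will use the degree of such maps; see \cite{Geb}, and \cite{BKN} for a version in infinite dimensions. Consider first an invariant function on an open set of a complex vector space $V$, and an invariant compact open subset $\K$ of its critical set. Perturb the function invariantly so that the critical orbits near $\K$ become non-degenerate. Each free orbit contributes $-(-1)^{\mathrm{index}}$ to the degree of $\K$. The origin, if it lies in $\K$, contributes the complex dimension of the negative space of its Hessian. The degree is additive in $\K$, and invariant under homotopies along which $\K$ stays isolated.

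Now let $F=D+K$ be an equivariant gradient map, where $D$ is one of our Dirac operators and $K:H^1\to L^2$ is a bounded polynomial map. Let $\K$ be an invariant compact open subset of $F^{-1}(0)$. Suppose that, for some $\rho>0$ and $C'$,
\begin{equation}\label{relative}
\|dK_\Psi\psi\|\leq\tfrac13\|D\psi\|+C'\|\psi\|\qquad\text{for all }\Psi\text{ within distance }\rho\text{ of }\K,
\end{equation}
where distances are measured in the graph norm of $D$. We may assume that $F$ has no other zeros within this distance. Let $P$ be the projection onto the spectral subspace $V$ of $[-\Lambda,\Lambda]$. For large $\Lambda$, the set $(1-P)\K$ is small compared with $\rho$, and for $v$ near $P\K$ the map
\begin{equation}\label{contraction}
\psi\mapsto-D^{-1}(1-P)K(v+\psi)
\end{equation}
is a contraction by a factor $\frac12$ of the ball of radius $\rho/2$ in $V^\perp$. Its fixed point $\psi(v)$ is real analytic in $v$. The reduced map $v\mapsto PF(v+\psi(v))$ is an equivariant gradient with zero set $P\K$. We define $\deg\K$ to be the degree of $P\K$, from which we subtract the number of eigenvalues of $D|_V$ below $-\delta$ if $0\in\K$. This is independent of $\Lambda$, additive, and homotopy invariant. The operator $D$ may vary along a homotopy, provided no eigenvalue crosses $-\delta$.

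On a fixed closed manifold $dK$ is compact, so (\ref{relative}) is automatic. The parity of the index is the mod $2$ spectral flow which defines the sign of a monopole. Hence the degree of a set of irreducible solutions is minus its signed count, and the degree of the whole zero set of $F_n$ is the integer $N(\chi_n)$ in (\ref{count}).

\medskip
We next describe the limiting problems on $M$. As the Laplacian on functions has a spectral gap, we can subtract from $\omega$ an exact $L^2$ form to obtain a coclosed form $\hat\omega\in\A$, whose zero mode in the cusp is still $\omega$. We use coordinates $(t,e)$ for the class $t\omega+e\nu\in H^1(\T;\R)$. Each direction $x'$ other than the longitude is annihilated by $\nu+\kappa\omega$ for a unique $\kappa\in\R$, and $\kappa=0$ corresponds to $x$. By the uniqueness in Lemma \ref{curl},
\begin{equation}\label{change}
G_{x'}j=G_xj+\kappa\,e(j)\hat\omega.
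\end{equation}
Both operators are symmetric, so $e(j)$ is a constant multiple of $\langle\hat\omega,j\rangle_{L^2}$. We abbreviate $e(q(\Psi))$ to $e(\Psi)$.

Fix a non-singular point $\chi_0$, and $\delta>0$ such that $-\delta$ is not an eigenvalue of $D_{\chi_0}$. For small $\varepsilon$, consider
\begin{equation*}
F_t(\Psi)=D_{\chi_0}\Psi+\left(t\hat\omega+G_xq(\Psi)\right)\cdot\Psi,\qquad
\Sol=\{(t,\Psi)\mid F_t(\Psi)=0,\ |t|\leq\varepsilon,\ |e(\Psi)|\leq\varepsilon\}.
\end{equation*}
The point $(t,e(\Psi))$ is the holonomy at infinity of the corresponding connection, relative to $\partial\chi_0$. Let $\LL$ be the image of $\Sol$ in the square $[-\varepsilon,\varepsilon]^2$. It contains the horizontal axis $e=0$, because of the reducible solutions.

Let us specify $\varepsilon$. We require that, for $|s|\leq\varepsilon$, the point $\chi_0+s\omega$ be non-singular and that its Dirac operator $D$ not have eigenvalue $-\delta$. Next, consider a form $a=t\hat\omega+G_xj$ with $|t|,|e(j)|\leq2\varepsilon$. Far in the cusp its $\A$ norm is $O(\varepsilon)$, and on a compact set it is the sum of a bounded form and a form which is small in $L^4$. By (\ref{coercive}) and (\ref{mult}), we can choose $\varepsilon$ so that
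\begin{equation}\label{small}
\|a\cdot\psi\|\leq\tfrac15\|D\psi\|+C_a\|\psi\|.
\end{equation}
By (\ref{tail}), we can also require this inequality on the fillings, with a constant independent of $n$, for the forms $G_nj_n$ whenever $j_n$ converges in $\J$ and $G_nj_n$ tends to such an $a$. The choice of $\varepsilon$ is independent of the limiting direction of these fillings.

This choice yields (\ref{relative}) in all the cases below. Indeed, $dK_\Psi\psi$ will be the sum of a term $a\cdot\psi$ as in (\ref{small}) and of $2Gq(\Psi,\psi)\cdot\Psi$, where $G$ is one of the operators of Lemma \ref{curl}. Approximating $\Psi$ by a smooth compactly supported spinor, we bound the second term by an arbitrarily small multiple of $\|\psi\|_1$ plus a multiple of $\|\psi\|$. The estimate extends to a neighborhood of a compact set because $dK$ is Lipschitz on bounded sets, uniformly in $n$.

\begin{lemma}\label{curve}
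The set $\Sol$ is compact, and $\LL$ is a subanalytic set of dimension one.
\end{lemma}
\begin{proof}
Let $(t,\Psi)\in\Sol$ and $a=t\hat\omega+G_xq(\Psi)$. The form $\ast da+q(\Psi)$ is exact, coclosed and in $L^2$, so it vanishes. Thus we have a solution of the Seiberg-Witten equations on $M$, and the Weitzenb\"ock formula gives $\Delta|\Psi|^2\leq3|\Psi|^2-c|\Psi|^4$. On a unit ball in $\mathbb H^3$ with radial coordinate $s$, a large multiple of $(1-s^2)^{-2}$ satisfies the opposite inequality. By the maximum principle, $|\Psi|$ is bounded by a universal constant.

As $w$ is integrable on $M$, the forms $q(\Psi)$ are bounded in $\J$, with uniformly small tails. Hence $a$ is bounded in $\A$, and $\Psi$ is bounded in $H^1$ on compact sets. Any sequence in $\Sol$ then has a subsequence along which $t$ converges, $\Psi$ converges in $L^4$, $q(\Psi)$ converges in $\J$, and $a$ converges in $\A$. The Dirac equation, together with (\ref{small}) for the limiting form, shows first that the spinors are bounded in $H^1$, and then that they form a Cauchy sequence. So $\Sol$ is compact.

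By the reduction (\ref{contraction}), with $t$ as a parameter, $\Sol$ is locally a semianalytic set of finite dimension. Therefore $\LL$ is subanalytic \cite{BM}. The map $F_t$ is the gradient in $\Psi$ of
\begin{equation*}
E(t,\Psi)=\tfrac12\langle D_{\chi_0}\Psi,\Psi\rangle+t\langle\hat\omega,q(\Psi)\rangle+\tfrac12\langle G_xq(\Psi),q(\Psi)\rangle.
\end{equation*}
On each smooth stratum of $\Sol$ we thus have $dE=\langle\hat\omega,q(\Psi)\rangle\,dt$. Differentiating, we get $de\wedge dt=0$, so the image of the stratum has dimension at most one.
\end{proof}

Call a segment $\sigma$ in the open square \textit{admissible} if it is not horizontal and its endpoints do not lie in $\LL$. It lies on a line $t=t_0+\kappa e$, and $\kappa$ determines a direction $x'$. By (\ref{change}), the map
\begin{equation*}
F^\sigma(\Psi)=F_{t_0+\kappa e(\Psi)}(\Psi)=D_{\chi_0+t_0\hat\omega}\Psi+G_{x'}q(\Psi)\cdot\Psi
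\end{equation*}
is a gradient. Its zeros lying over $\sigma$ form a set $\K(\sigma)$, which is compact by Lemma \ref{curve} and open in the zero set by admissibility. We define $\deg\sigma=\deg\K(\sigma)$, taking for $D$ any of the operators $D_{\chi_0+s\hat\omega}$ with $|s|\leq\varepsilon$. This number is constant along continuous families of admissible segments, and additive under subdivision at a point outside $\LL$.

\begin{prop}\label{glue}
Let $\sigma$ be an admissible segment as above, with $|t_0|<\varepsilon$. Consider any sequence of distinct slopes converging to $x'$, and spin$^c$ structures $\chi_n$ on the fillings converging to $\chi_0+t_0\omega$. For large $n$, the zero set of $F_n$ has a compact open subset $\K_n$ with $\deg\K_n=\deg\sigma$. It contains the reducible solution if and only if $\sigma$ crosses the horizontal axis.
\end{prop}
\begin{proof}
After a gauge transformation, $F^\sigma=D+K$ with $D=D_{\chi_0+t_0\omega}$ and $K(\Psi)=G_{x'}q(\Psi)\cdot\Psi$. Write $F_n=D_n+K_n$ in the same way. By (\ref{mult}) and Lemma \ref{curl}, the cubic maps $K_n$ are uniformly bounded, and $K_n(\Psi_n)\to K(\Psi)$ in $L^2$ whenever $\Psi_n\to\Psi$ in $H^1$. Transfer $\K(\sigma)$ to the fillings by cutting off further and further in the cusp. By our choice of $\varepsilon$, (\ref{relative}) holds for $F_n$ near the transferred set, with $\rho$ and $C'$ independent of $n$.

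We can therefore perform the reductions of $F^\sigma$ and $F_n$ with the same large $\Lambda$, chosen so that $\pm\Lambda$ are not eigenvalues of $D$. By Lemma \ref{dirac}(3), we can identify the spectral subspaces $V_n$ with $V$ by means of convergent orthonormal bases, and they contain the same number of eigenvalues below $-\delta$. If $v_n\to v$, then by Lemma \ref{dirac}(2) each iterate of (\ref{contraction}) for $F_n$, starting from $\psi=0$, converges in $H^1$ to the corresponding iterate for $F^\sigma$. The contraction factor is uniform, so the fixed points converge too. Hence the reduced maps converge uniformly on a fixed compact invariant neighborhood of $P\K(\sigma)$. For large $n$ they have no zeros on its boundary, and the same degree as their limit. We let $\K_n$ be the corresponding set of zeros of $F_n$. If $\rho$ is small, it contains the origin exactly when $\K(\sigma)$ does.
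\end{proof}

We can now compare different directions.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x$ is quiet and is not a slope with $|\omega(x)|\leq\|\omega\|$. Let $x'$ be a direction different from $x$ and from the longitude. We have to show that $x'$ is not quiet. Apply Proposition \ref{step} to a sequence of slopes exhibiting $x$ as quiet, and use the resulting point $\chi_0$ in the constructions above.

Consider a vertical admissible segment $\sigma$ crossing the horizontal axis at $t_0\neq0$. The spin$^c$ structures are equally spaced in $\X$, and the proportion of those carrying essential monopoles tends to zero. So we can find $\chi_n\to\chi_0+t_0\omega$ which carry none. The complement of $\K_n$ in the zero set of $F_n$ is compact, open and irreducible, and hence has degree zero. Thus $\deg\sigma=N(\chi_n)$ for large $n$. By Proposition \ref{step}, \textit{two such segments have different degrees if they lie on opposite sides of the vertical axis.}

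Let $\kappa\neq0$ correspond to $x'$. We assume $\kappa>0$; in the other case, exchange left and right. The closure of $\LL\setminus\{t=0\}$ meets the vertical axis in finitely many points, since $\LL$ is compact, subanalytic and one-dimensional. So we can choose points $Q_\pm=(0,e_\pm)$ in the open square, with $e_-<0<e_+$ and $|\kappa e_\pm|<\varepsilon$, and small discs around them in which $\LL$ is contained in the vertical axis. The degree of a segment from one of the open half discs at $Q_-$ to one of those at $Q_+$ depends only on the two halves. Denote these degrees by $d_{LL}$, $d_{LR}$ and so on, the first letter referring to $Q_-$. We have shown that $d_{LL}\neq d_{RR}$, so $d_{LR}$ differs from at least one of them.

Suppose that $d_{LR}\neq d_{LL}$. For small $\kappa'>0$, follow the line $t=\kappa'(e-e_+)$ upwards. It meets the left half disc at $Q_-$, then the left half disc at $Q_+$, and then the right one. By additivity, a short segment of this line centered at $Q_+$ has degree $d_{LR}-d_{LL}\neq0$. If instead $d_{LR}\neq d_{RR}$, then in the same way a short segment of the line $t=\kappa'(e-e_-)$ centered at $Q_-$ has degree $d_{LR}-d_{RR}\neq0$. In either case, rotate the short segment about its center, moving $\kappa'$ to $\kappa$ through positive values. Its endpoints stay in the open half discs, so its degree does not change.

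We have found an admissible segment of non-zero degree which corresponds to the direction $x'$, misses the horizontal axis, and lies on a line $t=t_0+\kappa e$ with $|t_0|<\varepsilon$. Take any sequence of distinct slopes converging to $x'$. By Proposition \ref{glue}, every sequence of spin$^c$ structures converging to $\chi_0+t_0\omega$ eventually carries essential monopoles. Therefore, for large $n$, so do all the spin$^c$ structures in some fixed neighborhood of this point. Their proportion is bounded away from zero, so $x'$ is not quiet.
\end{proof}

\end{document}
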